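\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[Sharp threshold for the KGZ system]{The sharp stability threshold of large free waves in the Klein-Gordon-Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D Klein-Gordon-Zakharov system near a free wave of large size $K$. Cai, Dong, Li and Zhao obtained global scattering solutions for Klein-Gordon data of size $\exp(-CK^2)$. We show that in their class $\exp(-CK^{2/3})$ is enough, and that data of size $\exp(-cK^{2/3})$ can blow up in finite time. More generally, for wave data decaying like $\jb{x}^{-\gamma}$, the logarithm of the threshold is of order $-K^{1/\gamma}$ if $1<\gamma<2$, $-\sqrt K\log K$ if $\gamma=2$, and $-\sqrt{K\log K}$ if $\gamma>2$. For $\gamma\le1$, linear scattering fails for arbitrarily small data.
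\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Model problem and main results}

The Klein-Gordon-Zakharov (KGZ) system couples a Langmuir wave $E:\R^+\times\R^3\to\R^3$ to an ion sound wave $n:\R^+\times\R^3\to\R$. With $\Box=-\partial_t^2+\Delta$, its Cauchy problem is
\begin{equation}\label{KGZ}
\left\{\begin{aligned}
&-\Box E+E=-nE,\qquad -\Box n=\Delta|E|^2,\\
&(E,\partial_tE,n,\partial_tn)(0)=(E_0,E_1,n_0,n_1).
\end{aligned}\right.
\end{equation}
Let $n^0$ be the free wave with data $(n_0,n_1)$, and put $m=n-n^0$. The pair $(0,n^0)$ solves the system however large $n^0$ is. We determine how small $E$ must be for this solution to be stable.

Throughout, $\|\cdot\|$ is the $L^2(\R^3)$ norm, and
\[
r=|x|,\qquad p=1+|t-r|,\qquad q=1+t+r.
\]
A solution \emph{scatters in} $\cH^N=H^{N+1}\times H^N\times H^N\times(H^{N-1}\cap\dot H^{-1})$ if it is global and $(E,\partial_tE,m,\partial_tm)$ approaches, in $\cH^N$ as $t\to\infty$, a solution of the free Klein-Gordon and wave equations.

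\smallskip
$\bullet$ \textbf{Class I}: weighted Sobolev data.

For $N\ge10$, Cai, Dong, Li and Zhao \cite{CDLZ} considered data with
\begin{equation}\label{classI}
\begin{aligned}
\sum_{i\le10,\ i+j\le N}\|\jb{x}^i\nabla^{i+j}n_0\|+\sum_{i\le9,\ i+j\le N-1}\|\jb{x}^{i+1}\nabla^{i+j}n_1\|&\le K,\\
\sum_{i\le N+1}\|\jb{x}^{12}\nabla^iE_0\|+\sum_{i\le N}\|\jb{x}^{12}\nabla^iE_1\|&\le\epsilon .
\end{aligned}
\end{equation}
Their Theorem 1.1 gives global existence, decay and scattering when $\epsilon\le\exp(-CK^2)$. Our first result identifies the correct exponent.

\begin{theorem}[Sharp threshold in Class I]\label{thmI}
Let $N\ge10$ and $K\ge1$.
\begin{enumerate}
\item There is an absolute constant $C$ such that, if \eqref{classI} holds with $\epsilon\le\exp(-CK^{2/3})$, then the solution of \eqref{KGZ} is global, scatters in $\cH^N$, and satisfies
\begin{equation}\label{decayI}
|E|\le\epsilon^{1/2}q^{-3/2},\qquad |n|\le CKq^{-1}p^{-1/2}.
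\end{equation}
\item There is $c=c(N)>0$ such that, for every sufficiently large $K$, some $C_c^\infty$ data satisfy \eqref{classI} with $\epsilon=\exp(-cK^{2/3})$ and lead to blow-up in finite time.
\item Let $A\ge1$. If \eqref{classI} holds and
\begin{equation}\label{flat}
\|\nabla^2n_0\|_{H^1}+\|\nabla n_1\|_{H^1}\le AK^{-2},
\end{equation}
then the conclusion of {\rm(i)} holds for $\epsilon\le c(A)K^{-8}$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (ii), no polynomial threshold is possible under \eqref{classI} alone. Theorem 1.2 of \cite{CDLZ} reaches a polynomial threshold, stated there as $K^{-3N/4-48}$, under a weighted version of \eqref{flat} and the sign conditions $n_0\ge0$, $n_1\ge|\nabla n_0|$. Part (iii) removes the sign conditions and makes the power independent of $N$.
\end{remark}

$\bullet$ \textbf{Class II}: wave data with a prescribed decay rate.

For $\gamma>0$, set
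\begin{align*}
[n_0,n_1]_\gamma&=\sum_{i\le5}\|\jb{x}^{\gamma+i}\nabla^in_0\|_{L^\infty}+\sum_{i\le4}\|\jb{x}^{\gamma+1+i}\nabla^in_1\|_{L^\infty},\\
[E_0,E_1]&=\sum_{i\le5}\|\jb{x}^6\nabla^iE_0\|+\sum_{i\le4}\|\jb{x}^6\nabla^iE_1\|.
\end{align*}
For $K\ge2$, define
\[
\Lambda=\Lambda_\gamma(K)=\begin{cases}K^{1/\gamma},&1<\gamma<2,\\ \sqrt K\log K,&\gamma=2,\\ \sqrt{K\log K},&\gamma>2.\end{cases}
\]

\begin{theorem}[Sharp threshold in Class II]\label{thmII}
For each $\gamma>1$ there are $C,c>0$ with the following properties.
\begin{enumerate}
\item If $K\ge2$, $[n_0,n_1]_\gamma\le K$ and $[E_0,E_1]\le\epsilon\le e^{-C\Lambda}$, then the solution of \eqref{KGZ} is global, scatters in $\cH^4$, and satisfies
\[
|E|\le e^{C\Lambda/2}\epsilon\,q^{-3/2},\qquad |n-n^0|\le e^{C\Lambda}\epsilon^2q^{-1}p^{-1}.
\]
\item For every sufficiently large $K$, some $C_c^\infty$ data with $[n_0,n_1]_\gamma\le K$ and $[E_0,E_1]\le e^{-c\Lambda}$ lead to blow-up in finite time. If $\gamma>2$, these data are supported in $\{r\le5\}$, and $(n_0,n_1)$ is $K$ times a fixed pair.
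\end{enumerate}
\end{theorem}

In particular, $\sqrt{K\log K}$ is also the sharp exponent for data supported in $\{r\le5\}$. The range $\gamma>1$ cannot be enlarged, because the wave data in the next theorem satisfy $[n_0,n_1]_1\lesssim\beta$.

\begin{theorem}[No linear scattering at $\gamma=1$]\label{thmIII}
Let $\beta>0$, $n_0=0$ and $n_1=\beta\jb{x}^{-2}$. If $(E_0,E_1)\in H^5\times H^4$ and $\int E_0\times E_1\dd x\ne0$, then the solution of \eqref{KGZ} does not scatter in $\cH^4$.
\end{theorem}

\subsection{Discussion of related results}

Small data global existence for \eqref{KGZ} is due to Ozawa-Tsutaya-Tsutsumi \cite{OTT}. Later proofs, with weaker assumptions or further conclusions, were given by Katayama \cite{Kata}, Dong-Wyatt \cite{DW} and Cheng-Xu \cite{CX}. For scattering in two dimensions, see Dong-Guo-Li \cite{DGL}. The regime of one large and one small field was studied for the Maxwell-Klein-Gordon system by Fang-Wang-Yang \cite{FWY}, following Klainerman-Wang-Yang \cite{KWY}. For \eqref{KGZ}, the closest work is \cite{CDLZ}, and we know of no better threshold in the literature.

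Blow-up for KGZ has been obtained by the concavity method of Levine \cite{Levine}. For unequal propagation speeds, Guo-Nakanishi-Wang \cite{GNW} proved it below the ground state energy, building on work of Gan-Zhang and of Ohta-Todorova \cite{OT}. There the Klein-Gordon data cannot be small. Our blow-up solutions have large positive energy and exponentially small Klein-Gordon data.

\subsection{Strategy of the proofs}

The following heuristic explains $\Lambda$. Where $1+n^0<0$, one expects $E$ to be amplified along a timelike curve by $\exp\int\sqrt{-1-n^0}\dd\tau$, with $\tau$ the proper time. If $n^0\approx-Kq^{-1}p^{1-\gamma}$, a dyadic cell in $(p,q)$ contributes $\sqrt{Kp^{2-\gamma}}$ to the integral, provided that $qp^{\gamma-1}\lesssim K$. For $\gamma<2$, the cell $p\sim q\sim K^{1/\gamma}$ dominates. For $\gamma\ge2$, logarithmically many cells contribute.

To bound the amplification, we modify Alinhac's ghost weight estimate \cite{Alinhac}, which is also the main tool in \cite{CDLZ}. Our weight depends on both null variables, and our energy carries an artificial mass adapted to $n^0$. Altering a coefficient inside the energy is an idea familiar from weakly hyperbolic equations \cite{CJS}. The nonlinear argument uses Katayama's substitution $m=\Delta w$ \cite{Kata}, Klainerman's Sobolev inequality on hyperboloids \cite{Kl85}, and exterior weights in the spirit of \cite{KWY}.

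For blow-up, we must show that the amplification does not saturate. Using the energy \emph{relative to $n^0$}, we prove that $\log\|E\|^2$ is almost convex, in the manner of Agmon-Nirenberg \cite{AN}. Fast growth therefore persists until $\|E\|^2$ exceeds the total energy, and then the concavity argument of \cite[Section 3]{GNW} applies. For $\gamma\ge2$, this is preceded by a linear stage, which we control through the positivity of the fundamental solution.

\subsection{Remaining problems}

\smallskip
$\bullet$ We do not match the constants $c$ and $C$. We do not know whether the logarithm of the threshold, divided by $\Lambda$, converges.

\smallskip
$\bullet$ For $0<\gamma\le1$, we do not prove global existence without linear scattering. The example in Section~\ref{SS:ball} shows that its threshold is at most $\exp(-cK^{1/\gamma})$.

\smallskip
$\bullet$ The Dirac-Klein-Gordon system, the second model of \cite{CDLZ}, is not treated here.

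\subsection{Organization}
Section~\ref{S:pre} collects linear tools. Global existence is proved in Section~\ref{S:global}, blow-up in Section~\ref{S:blow}, and Theorem~\ref{thmIII} in Section~\ref{S:long}.

\section{Preliminaries}\label{S:pre}
\subsection{Notation and conventions}

We write $\partial=(\partial_t,\nabla)$. The symbol $\Gamma$ denotes any of the fields
\[
\partial_t,\quad\partial_a,\quad\Omega_{ab}=x_a\partial_b-x_b\partial_a,\quad L_a=t\partial_a+x_a\partial_t,
\]
and $\Gamma^I$ is a product of $|I|$ of them in any order. These fields commute with $\Box$, and $[\Gamma,\partial]$ is a linear combination of translations. Put $\rho=1+(r-t)_+$.

Let $\cG$ be the set of $1$-Lipschitz functions $h:\R^3\to[0,\infty)$. We write
\[
f|_h(y)=f(h(y),y),\qquad \|f\|_\cG=\sup_{h\in\cG}\|f|_h\|.
\]
Since constants belong to $\cG$, we have $\sup_t\|f(t)\|\le\|f\|_\cG$. Implicit constants may depend on $\gamma$. They do not depend on $K$ or $\epsilon$ unless we say so.

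In all our theorems, $\partial^\alpha n^0$ is bounded on bounded time intervals for $|\alpha|\le4$. The usual contraction argument then gives a unique maximal solution $(E,\partial_tE,m,\partial_tm)\in C([0,T^*);\cH^4)$. Blow-up means $T^*<\infty$, in which case the $\cH^4$ norm is unbounded. Higher regularity persists on $[0,T^*)$, and the propagation speed is $1$. By Duhamel's formula, a global solution scatters in $\cH^N$ if
\begin{equation}\label{scat}
nE\in L^1_tH^N\quad\text{and}\quad|E|^2\in L^1_tH^{N+1}.
\end{equation}

\subsection{Sobolev and Hessian estimates}

\begin{lemma}\label{L:sob}
For smooth $f$ on $[0,\infty)\times\R^3$,
\begin{align}
q^{3/2}|f|&\lesssim\sum_{|I|\le2}\|\rho^2\Gamma^If\|_\cG,\label{sob1}\\
q|f|&\lesssim\sup_{s\ge0}\sum_{|I|\le2}\big(\|\rho^2\Gamma^If(s)\|+\|\rho^2\partial\Gamma^If(s)\|\big).\label{sob2}
\end{align}
\end{lemma}
\begin{proof}
Fix $(t,x)$. We find $h\in\cG$ with $h\le2t$ such that
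\[
q^{3/2}|f(t,x)|\lesssim\sum_{|I|\le2}\|(\rho^2\Gamma^If)|_h\|.
\]
This gives \eqref{sob1}. It also gives \eqref{sob2}, because
\[
|g|_h(y)|^2\lesssim\int_0^{2t+1}(|g|^2+|\partial_tg|^2)(s,y)\dd s\quad\text{and}\quad|\partial_t\rho|\le\rho.
\]

\textbf{Case I.} Let $t\le2$ or $r\ge2t$. Take $h\equiv t$. On the unit ball around $x$ we have $\rho\gtrsim q$, so the embedding $H^2\subset L^\infty$ suffices.

\textbf{Case II.} Let $t\ge2$ and $r\le2t$. Put $\sigma=2\rho(t,x)$ and $\tau=t+\sigma$. Then $\tau\le4t$, $\tau\sim q$ and $\tau-r=2+|t-r|$. Define
\[
Y(y)=(\tau^2-r^2+|y|^2)^{1/2},\qquad h=\min\{(Y-\sigma)_+,2t\}.
\]
On the ball $\mathbf B=\{|y-x|\le\tau/10\}$ we have $|Y-\tau|\le\tau/10\le t/2$. Hence $h=Y-\sigma$ on $\mathbf B$, and $h(x)=t$. Moreover, on $\mathbf B$,
\[
Y-|y|=\frac{(\tau-r)(\tau+r)}{Y+|y|}\le\frac54(\tau-r).
\]
If $r>t$, this gives $|y|-h\ge\frac34(r-t)-\frac12$. If $r\le t$, then $\sigma=2$. In both cases $\rho|_h\ge\sigma/4$ on $\mathbf B$.

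Now $Y\partial_a(f|_h)=((L_a+\sigma\partial_a)f)|_h$ on $\mathbf B$. Using this identity twice, we obtain
\[
\sum_{j\le2}\tau^j|\nabla^j(f|_h)|\lesssim\sigma^2\sum_{|I|\le2}|(\Gamma^If)|_h|\quad\text{on }\mathbf B.
\]
The rescaled Sobolev inequality on $\mathbf B$ finishes the proof.
\end{proof}

\begin{remark}
It is asked in \cite[Section 1.4]{CDLZ} whether $q|f|\lesssim\sum_{|I|\le3}\|\Gamma^If(t)\|$ holds at a \emph{fixed} time. It does not. Take $f=\zeta(\sqrt{t^2-r^2}-t_0)$ with $\zeta\in C_c^\infty(-1,1)$ and $\zeta(0)=1$. Rotations and boosts annihilate $f$, and $f(t_0)$ is supported in $r\le\sqrt{2t_0}$. So at time $t_0$ the right side is $O(t_0^{3/4})$, while $f(t_0,0)=1$.
\end{remark}

The next inequality is of Klainerman-Sideris type \cite{KS}; see also \cite{CX}.

\begin{lemma}\label{L:hess}
We have $p|\partial^2\phi|\lesssim\sum_{|I|\le1}|\partial\Gamma^I\phi|+q|\Box\phi|$.
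\end{lemma}
\begin{proof}
Let $L_0=x^\nu\partial_\nu$ and $\Omega_{\mu\nu}=x_\mu\partial_\nu-x_\nu\partial_\mu$, with indices moved by the Minkowski metric. The identity $x^\mu\Omega_{\mu\nu}=(r^2-t^2)\partial_\nu-x_\nu L_0$ gives $p|\partial f|\lesssim|L_0f|+|\Gamma f|$. Apply this to $f=\partial_\mu\phi$, and use $L_0\partial_\mu\phi=x_\mu\Box\phi-\Omega_{\mu\nu}\partial^\nu\phi$.
\end{proof}

\subsection{Estimates for free waves}

The following bound is classical; compare \cite{Asakura}.

\begin{lemma}\label{L:free}
If $\gamma>1$ and $[n_0,n_1]_\gamma\le K$, then $|\Gamma^In^0|\lesssim Kq^{-1}p^{1-\gamma}$ for $|I|\le4$.
\end{lemma}
\begin{proof}
At $t=0$, the free wave $u=\Gamma^In^0$ satisfies $|u|+\jb{x}|\partial u|\lesssim K\jb{x}^{-\gamma}$. By Kirchhoff's formula, $|u(t,x)|$ is bounded by $CKq$ times the mean of $\jb{y}^{-\gamma-1}$ over the sphere $|y-x|=t$. If $p\ge q/4$, this mean is $O(q^{-\gamma-1})$. Otherwise $t,r\gtrsim q$, and the mean equals
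\[
\frac1{2tr}\int_{|t-r|}^{t+r}s\jb{s}^{-\gamma-1}\dd s\lesssim q^{-2}p^{1-\gamma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:ghost}
If $\gamma>1$, then $\int_0^\infty\|q^{-1}p^{1-\gamma}g(t)\|\dd t\lesssim\|g\|_\cG$.
\end{lemma}
\begin{proof}
With $\delta=\frac12\min\{\gamma-1,1\}$, we have $q^{-1}p^{1-\gamma}\le(pq)^{-1/2-\delta}$. By Cauchy-Schwarz in $t$, it suffices to bound $\iint p^{-1-2\delta}|g|^2\dd x\dd t$. In the variables $(u,x)=(t-r,x)$, this integral is at most
\[
\int_\R(1+|u|)^{-1-2\delta}\|g|_{h_u}\|^2\dd u,\qquad h_u(y)=(u+|y|)_+.
\]
Since $h_u\in\cG$, the claim follows.
\end{proof}

\section{Proof of global existence}\label{S:global}

We carry out the estimates for smooth $n^0$ and for $E_0,E_1\in C_c^\infty$. All the unknowns below are then smooth, with compact support in $x$ on bounded time intervals. The constants depend only on the stated norms, so general data follow by approximation and local uniqueness.

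\subsection{A weighted energy estimate}

\begin{lemma}\label{L:energy}
Let $a=a(t-r)\ge0$ and $b=b(t+r)\ge0$ be given by bounded integrable functions on $\R$ and $\R^+$. Let $U$ and $M\ge0$ be functions of $(t,x)$, with $M^2$ Lipschitz, such that
\begin{equation}\label{cond}
|M^2-U|\le\sqrt{ab}\,M,\qquad\partial_t(M^2)\le\tfrac12(a+b)M^2.
\end{equation}
If $-\Box\phi+U\phi=F$ and $\kappa\in\{0,2\}$, then
\begin{multline*}
\sup_t\|\rho^\kappa\partial\phi(t)\|+\|\rho^\kappa M\phi\|_\cG\\
\lesssim e^{(\|a\|_{L^1}+\|b\|_{L^1})/2}\Big(\|\rho^\kappa\partial\phi(0)\|+\|\rho^\kappa M\phi(0)\|+\int_0^\infty\|\rho^\kappa F\|\dd t\Big).
\end{multline*}
The same bound holds with all times restricted to an interval $[0,T]$.
\end{lemma}
\begin{proof}
Set
\[
\mathsf e=\tfrac12(|\partial\phi|^2+M^2\phi^2),\qquad W=\rho^{2\kappa}\exp\Big(-\int_{-\infty}^{t-r}a-\int_0^{t+r}b\Big).
\]
With $\tilde a=a+2\kappa\rho^{-1}\mathbf 1_{r>t}$, we have $W_t=-(\tilde a+b)W$ and $W_r=(\tilde a-b)W$. Therefore
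\[
\partial_t(W\mathsf e)-\operatorname{div}(W\phi_t\nabla\phi)=W\Big(\phi_tF+(M^2-U)\phi\phi_t+\tfrac12(M^2)_t\phi^2-\mathcal Q\Big),
\]
where $\mathcal Q=(\tilde a+b)\mathsf e+(\tilde a-b)\phi_t\phi_r$. Since $\tilde a\ge a$,
\begin{align*}
\mathcal Q&\ge\frac a2(\phi_t+\phi_r)^2+\frac b2(\phi_t-\phi_r)^2+\frac{a+b}2M^2\phi^2\\
&\ge\frac{2ab}{a+b}\phi_t^2+\frac{a+b}2M^2\phi^2
\ge\sqrt{2ab}\,M|\phi\phi_t|+\frac{a+b}4M^2\phi^2.
\end{align*}
By \eqref{cond}, it follows that $\partial_t(W\mathsf e)-\operatorname{div}(W\phi_t\nabla\phi)\le W\phi_tF$.

Integration over slabs gives
\[
\sup_t\Big(\int W\mathsf e\dd x\Big)^{1/2}\lesssim\Big(\int W\mathsf e(0)\dd x\Big)^{1/2}+\int_0^\infty\|W^{1/2}F\|\dd t.
\]
Next integrate over $\{0\le t\le h(x)\}$ for a bounded $h\in\cG$. The flux density through the top is $W(\mathsf e+\phi_t\nabla h\cdot\nabla\phi)\ge\frac12WM^2\phi^2$, and the source term is controlled by the previous bound. Unbounded $h$ follow by truncation. Finally, $e^{-\|a\|_{L^1}-\|b\|_{L^1}}\rho^{2\kappa}\le W\le\rho^{2\kappa}$.
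\end{proof}

\begin{proposition}\label{P:lin}
Let $\gamma>1$, $K\ge2$ and $|\nu|\lesssim Kq^{-1}p^{1-\gamma}$. If $-\Box\phi+(1+\nu)\phi=F$ and $\kappa\in\{0,2\}$, then
\begin{equation}\label{lin}
\sup_t\|\rho^\kappa\partial\phi\|+\|\rho^\kappa\phi\|_\cG\le\mathcal A\Big(\|\rho^\kappa\partial\phi(0)\|+\|\rho^\kappa\phi(0)\|+\int_0^\infty\|\rho^\kappa F\|\dd t\Big)
\end{equation}
with $\mathcal A=e^{C\Lambda_\gamma(K)}$. The same bound holds on intervals $[0,T]$.
\end{proposition}
\begin{proof}
After multiplying $K$ by a constant, we may assume $|\nu|\le V:=Kq^{-1}p^{1-\gamma}$. We apply Lemma~\ref{L:energy} with $U=1+\nu$ and $M^2=1+V$. Then $1\le M^2\le1+K$ and $|M^2-U|\le2V$. The first condition in \eqref{cond} therefore holds if
\begin{equation}\label{ab}
ab\ge4V\min\{1,V\}.
\end{equation}
Also $\partial_t(M^2)/M^2\le(\gamma-1)p^{-1}\min\{1,Kp^{-\gamma}\}$. Adding twice this function to $a$ ensures the second condition, and increases $\|a\|_{L^1}$ by $O(\log K)$. As $\log K\lesssim\Lambda$, it remains to achieve \eqref{ab} with $\|a\|_{L^1}+\|b\|_{L^1}\lesssim\Lambda$.

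\textbf{Case I.} Let $1<\gamma<2$. Put $R=K^{1/\gamma}$, $P=p/R$ and $Q=q/R$, so that $P\le Q$. Then $V=Q^{-1}P^{1-\gamma}$ and $pqV=R^2P^{2-\gamma}$. With $\delta=\min\{\gamma-1,1-\gamma/2\}$,
\[
P^{2-\gamma}\min\{1,V\}\le\begin{cases}
P^{2-\gamma}\le(PQ)^\delta,&Q\le1,\\
P^{2-\gamma}V^\delta\le P^\delta Q^{-\delta},&P\le1\le Q,\\
P^{3-2\gamma}Q^{-1}\le(PQ)^{-\delta},&P\ge1.
\end{cases}
\]
So \eqref{ab} holds for $a=2Rk(P)/p$ and $b=2Rk(Q)/q$, where $k(s)=\min\{s,1/s\}^\delta$. Both functions have integral $O(R)$.

\textbf{Case II.} Let $\gamma\ge2$. Put $k(s)=\min\{1,K/s\}^{1/2}$, so that $\min\{1,V\}\le k(q)^2\le k(p)k(q)$. Let
\[
I_1=\int_1^\infty s^{1-\gamma}k(s)\dd s,\qquad I_2=\int_1^\infty s^{-1}k(s)\dd s=\log K+2.
\]
Then \eqref{ab} holds for
\[
a=2\sqrt{KI_2/I_1}\;p^{1-\gamma}k(p),\qquad b=2\sqrt{KI_1/I_2}\;q^{-1}k(q),
\]
and $\|a\|_{L^1}+\|b\|_{L^1}=6\sqrt{KI_1I_2}$. Finally, $I_1=I_2$ if $\gamma=2$, and $I_1\le(\gamma-2)^{-1}$ if $\gamma>2$.
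\end{proof}

\subsection{The nonlinear iteration}

\begin{proposition}\label{P:nonlin}
Let $\gamma>1$, $K\ge1$ and $[n_0,n_1]_\gamma\le K$. Suppose that \eqref{lin} holds for $\nu=n^0$ and $\kappa=2$, with some constant $\mathcal A\ge1$. Put $\mathcal B=K^4\mathcal A^5$. There is $c=c(\gamma)>0$ such that, if $[E_0,E_1]\le\epsilon\le c\mathcal B^{-3/2}$, then the solution is global, scatters in $\cH^4$, and satisfies
\[
|E|\lesssim\mathcal B\epsilon\,q^{-3/2},\qquad|m|\lesssim(\mathcal B\epsilon)^2q^{-1}p^{-1}.
\]
\end{proposition}
\begin{proof}
Let $|\phi|_j=\sum_{|\alpha|\le j}\|\jb{x}^6\partial^\alpha\phi(0)\|$, with time derivatives included. Define
\begin{align*}
\|\phi\|_\cX&=|\phi|_5+\sum_{|I|\le4}\Big(\sup_t\|\rho^2\partial\Gamma^I\phi\|+\|\rho^2\Gamma^I\phi\|_\cG\Big),\\
\|F\|_\cY&=|F|_3+\sum_{|I|\le4}\int_0^\infty\|\rho^2\Gamma^IF\|\dd t.
\end{align*}
By \eqref{sob1},
\begin{equation}\label{KGdecay}
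|\Gamma^I\phi|\lesssim q^{-3/2}\|\phi\|_\cX\qquad(|I|\le2).
\end{equation}

\textbf{Step 1.} The linear estimate. Let $-\Box\phi+(1+n^0)\phi=F$ with data $(\phi_0,\phi_1)$, and put $D=[\phi_0,\phi_1]+\|F\|_\cY$. Eliminating time derivatives through the equation gives $|\phi|_{j+1}\lesssim K^jD$ for $0\le j\le4$. This bounds the data of $\Gamma^I\phi$ in \eqref{lin} for $|I|\le j$. By Lemma~\ref{L:free},
\[
|(-\Box+1+n^0)\Gamma^I\phi|\lesssim|\Gamma^IF|+Kq^{-1}p^{1-\gamma}\sum_{|J|<|I|}|\Gamma^J\phi|.
\]
Let $X_j$ be the sum over $|I|\le j$ of the left side of \eqref{lin} for $\Gamma^I\phi$, and let $X_{-1}=0$. Lemma~\ref{L:ghost} gives $X_j\lesssim\mathcal A(K^jD+KX_{j-1})$. Hence
\begin{equation}\label{step1}
\|\phi\|_\cX\lesssim\mathcal B\big([\phi_0,\phi_1]+\|F\|_\cY\big).
\end{equation}

\textbf{Step 2.} The wave component. Let $w=w[\phi,\phi']$ solve $-\Box w=\phi\cdot\phi'$ with zero data, and put $\Pi=\|\phi\|_\cX\|\phi'\|_\cX$. By Sobolev embedding and the equation, $|w|_6\lesssim|\phi\cdot\phi'|_4\lesssim\Pi$.

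When at most five fields fall on a product, one factor receives at most two. So \eqref{KGdecay} gives, for $|I|\le4$,
\begin{equation}\label{quad}
\|\rho^2\Gamma^I(\phi\cdot\phi')\|+\|\rho^2\partial\Gamma^I(\phi\cdot\phi')\|\lesssim\Pi\jb{t}^{-3/2}.
\end{equation}
Lemma~\ref{L:energy} with $U=M=a=b=0$ now yields
\begin{equation}\label{wL2}
\|\rho^2\partial\Gamma^Iw\|+\|\rho^2\partial^2\Gamma^Iw\|\lesssim\Pi\qquad(|I|\le4).
\end{equation}
By \eqref{sob2}, $|\partial\Gamma^Iw|\lesssim\Pi q^{-1}$ for $|I|\le2$. Lemma~\ref{L:hess} and \eqref{KGdecay} then give
\begin{equation}\label{wpt}
|\Gamma^I\Delta w|\lesssim\Pi q^{-1}p^{-1}\qquad(|I|\le1).
\end{equation}

\textbf{Step 3.} The cubic term. We claim that
\begin{equation}\label{step3}
\|\Delta w[\phi,\phi']\,\phi''\|_\cY\lesssim\Pi\|\phi''\|_\cX.
\end{equation}
At $t=0$, Sobolev embedding gives $|\Delta w\,\phi''|_3\lesssim|w|_6|\phi''|_5$. Next consider $\Gamma^I\Delta w\,\Gamma^J\phi''$ with $|I|+|J|\le4$. If $|I|\le1$, use \eqref{wpt} and Lemma~\ref{L:ghost} with $\gamma=2$. Otherwise $|J|\le2$, and we use \eqref{wL2} and \eqref{KGdecay}. This proves \eqref{step3}.

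\textbf{Step 4.} Conclusion. Map $\phi$ to the solution of
\[
-\Box\tilde\phi+(1+n^0)\tilde\phi=-\Delta w[\phi,\phi]\,\phi
\]
with data $(E_0,E_1)$. By \eqref{step1}, \eqref{step3} and trilinearity, this map is a contraction on a ball of radius $C\mathcal B\epsilon$ in $\cX$, provided that $\mathcal B^3\epsilon^2$ is small. The iterates converge to some $E$, and $(E,n^0+\Delta w[E,E])$ solves \eqref{KGZ}. The decay bounds follow from \eqref{KGdecay} and \eqref{wpt}. Finally, \eqref{scat} holds with $N=4$, by \eqref{quad}, \eqref{step3} and Lemmas~\ref{L:free} and~\ref{L:ghost}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmII}(i) and Theorem~\ref{thmI}(i), (iii)}

\textbf{Step 1.} Existence and decay. By Lemma~\ref{L:free} and Proposition~\ref{P:lin}, Proposition~\ref{P:nonlin} applies with $\mathcal B=e^{O(\Lambda)}$. This proves Theorem~\ref{thmII}(i).

Sobolev's inequality on the ball of radius $\jb{x}/2$ around $x$ shows that \eqref{classI} implies $[n_0,n_1]_{3/2}\lesssim K$. Clearly $[E_0,E_1]\le\epsilon$. So the case $\gamma=3/2$ gives global existence and \eqref{decayI} in Theorem~\ref{thmI}(i).

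\textbf{Step 2.} The polynomial threshold. Assume \eqref{flat}, and let constants depend on $A$. By part (i), we may take $K$ large. Hardy's inequality gives $\|n_1\|_{\dot H^{-1}}\lesssim K$, so $\|n^0(t)\|\lesssim K$. Conservation of energy and the Gagliardo-Nirenberg inequalities give
\begin{align*}
\|n^0\|_{L^\infty}&\lesssim\|n^0\|^{1/4}\|\nabla^2n^0\|^{3/4}\lesssim K^{-5/4},\\
\|\partial_tn^0\|_{L^\infty}&\lesssim\|\nabla\partial_tn^0\|^{1/2}\|\nabla^2\partial_tn^0\|^{1/2}\lesssim K^{-2}.
\end{align*}
Together with Lemma~\ref{L:free}, this shows that $|n^0|\le\frac12$ and
\[
|\partial_tn^0|\le a_0(t-r):=C\min\{K^{-2},Kp^{-3/2}\},\qquad\|a_0\|_{L^1}\lesssim1.
\]
Apply Lemma~\ref{L:energy} with $U=M^2=1+n^0$, $a=4a_0$ and $b=0$. It yields \eqref{lin} with $\mathcal A\lesssim1$, so $\mathcal B\lesssim K^4$. For $\epsilon\le cK^{-8}$, Proposition~\ref{P:nonlin} gives global existence and \eqref{decayI}.

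\textbf{Step 3.} Scattering in $\cH^N$. Here constants may depend on $K$ and $N$. Let $y(t)=\sup_{s\le t}\|(E,\partial E)(s)\|_{H^N}$. We have $\|n^0(t)\|_{H^N}\lesssim1$ and $\||E|^2\|_{H^{N+1}}\lesssim\jb{t}^{-3/2}y(t)$. Hence $\|n(t)\|_{H^N}\lesssim1+y(t)$.

For $1\le j\le l\le N$, the Gagliardo-Nirenberg inequality and \eqref{decayI} give
\[
\|\nabla^jn\,\nabla^{l-j}E\|\lesssim\|n\|_{L^\infty}^{1-\frac jl}\|E\|_{L^\infty}^{\frac jl}\|n\|_{H^l}^{\frac jl}\|E\|_{H^l}^{1-\frac jl}\lesssim\jb{t}^{-1-\frac1{2N}}(1+y(t)).
\]
This bounds $\|[\nabla^\alpha,n]E\|$ for $|\alpha|\le N$. Apply Proposition~\ref{P:lin} to $\nabla^\alpha E$ on $[0,t]$, with $\nu=n$ and $\kappa=0$. By Gronwall's inequality, $y$ is bounded, and then $\|\nabla^\alpha E\|_\cG<\infty$. Lemma~\ref{L:ghost} gives $n\nabla^\alpha E\in L^1_tL^2$. So \eqref{scat} holds.\qed

\section{Proof of blow-up}\label{S:blow}

In this section all data belong to $C_c^\infty$. Thus $n(t)$ and $\partial_tn(t)$ lie in $C_c^\infty(\R^3)\subset\dot H^{-1}$. We write $e_1=(1,0,0)$ and $G(t)=\|E(t)\|^2$.

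\subsection{A blow-up criterion}

For $\nu=0$ or $\nu=n^0$, define
\[
H_\nu=\|E_t\|^2+\|\nabla E\|^2+\int(1+n)|E|^2\dd x+\frac12\|n-\nu\|^2+\frac12\|\partial_t(n-\nu)\|_{\dot H^{-1}}^2.
\]
Since $\partial_t^2(n-\nu)=\Delta(n-\nu+|E|^2)$, differentiation gives
\begin{equation}\label{Hdot}
H_\nu'=\int\partial_t\nu\,|E|^2\dd x.
\end{equation}
In particular, $H_0$ is constant. Moreover,
\[
G''=2\|E_t\|^2-2\|\nabla E\|^2-2\int(1+n)|E|^2\dd x\ge4\|E_t\|^2-2H_\nu,
\]
and $(G')^2\le4G\|E_t\|^2$. Wherever $G>0$, the growth rate $\mu=G'/G$ therefore satisfies
\begin{equation}\label{mu}
\mu'\ge-2H_\nu/G.
\end{equation}

\begin{proposition}\label{P:crit}
Let $B>0$ and $\lambda\ge1$, and assume that $\partial_tn^0\le B$ everywhere. Suppose that at some time $t_0<T^*$,
\begin{equation}\label{crit}
G'\ge2\lambda G,\qquad H_{n^0}\le\frac B\lambda G,\qquad G\,e^{\lambda^3/(8B)}>4|H_0|.
\end{equation}
Then $T^*<\infty$.
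\end{proposition}
\begin{proof}
Assume that $T^*=\infty$.

\textbf{Step 1.} Growth persists. As long as $\mu\ge\lambda$ on $[t_0,t]$, we have $G(t_0)\le G(t)$ and $\int_{t_0}^tG\le G(t)/\lambda$. By \eqref{Hdot}, $H_{n^0}(t)\le2BG(t)/\lambda$. By \eqref{mu}, $\mu'\ge-4B/\lambda$. A continuity argument gives $\mu\ge\frac32\lambda$ up to the time $t_*=t_0+\lambda^2/(8B)$. Consequently $G(t_*)>4|H_0|$.

Now use \eqref{mu} with $\nu=0$. As long as $\mu\ge\lambda$ on $[t_*,t]$,
\[
\mu(t)\ge\frac32\lambda-\frac{2|H_0|}{\lambda G(t_*)}>\lambda.
\]
Hence $\mu\ge\lambda$ for all $t\ge t_0$, and $G\to\infty$.

\textbf{Step 2.} Concavity, as in \cite{GNW}. Let
\[
\mathcal F=\|E\|^2+\tfrac12\|n\|_{\dot H^{-1}}^2,\qquad\mathcal K=\|E_t\|^2+\tfrac12\|n_t\|_{\dot H^{-1}}^2.
\]
The equations give
\[
\mathcal F''=5\mathcal K+\|\nabla E\|^2+\|E\|^2+\tfrac12\|n\|^2-3H_0,\qquad(\mathcal F')^2\le4\mathcal F\mathcal K.
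\]
So $\mathcal F\mathcal F''\ge\frac54(\mathcal F')^2$ for large $t$. Then $\mathcal F^{-1/4}$ is positive and concave on a half-line, and tends to $0$. This is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thmI}(ii), and of Theorem~\ref{thmII}(ii) for $\gamma<2$}\label{SS:ball}

Fix $\zeta,\psi\in C_c^\infty(\R^3)$, with $\zeta=1$ on the unit ball and $\psi\not\equiv0$ supported in that ball. For large $R$ and $0<\eta\le1$, take
\[
n_0=-3\zeta(x/R),\qquad n_1=0,\qquad E_0=E_1=\eta\psi(x/R)e_1.
\]
By scaling, $|\partial_tn^0|\le B:=C_0/R$. We also have $|H_0|\lesssim R^3$, $G(0)\sim\eta^2R^3$ and $G'(0)=2G(0)$. For large $R$,
\[
H_{n^0}(0)=\|\nabla E_0\|^2-\|E_0\|^2\le0.
\]
Thus \eqref{crit} holds with $t_0=0$, $\lambda=1$ and $\eta=e^{-R/(32C_0)}$, and the solution blows up.

The two sums in \eqref{classI} are $O_N(R^{3/2})$ and $O_N(\eta R^{14})$. Also $[n_0,n_1]_\gamma\lesssim R^\gamma$ and $[E_0,E_1]\lesssim\eta R^8$. It remains to choose $R$ to be a small multiple of $K^{2/3}$, or of $K^{1/\gamma}$.\qed

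\subsection{Proof of Theorem~\ref{thmII}(ii) for $\gamma\ge2$}

Let $K$ be large, and set
\[
T=K^{1/20},\qquad\Theta=K^{3/20},\qquad\lambda=K^{2/5},\qquad
\ell=\begin{cases}\sqrt T,&\gamma=2,\\1,&\gamma>2.\end{cases}
\]
These parameters satisfy
\begin{equation}\label{scales}
\log K\ll T^2\ll\Theta\ll\lambda^3/K\ll\lambda T\ll\Lambda.
\end{equation}

\textbf{Step 1.} The data. Fix a smooth nondecreasing $\chi$, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put
\[
g(\xi)=\frac{\chi(\xi)\,(1-\chi(\xi/\ell-3))}{\xi},\qquad V=\frac{Kg(r-t)}r,\qquad n^0=-V.
\]
For $t\ge0$, this is a smooth free wave, with $0\le V\le K$ and $|\partial^\alpha V|\lesssim_\alpha K$. Its data are supported in $1\le r\le5\ell$ and satisfy $[n_0,n_1]_\gamma\lesssim K$. The implicit constant is removed at the end by replacing $K$ with a small multiple of $K$.

Fix $\psi_0\in C_c^\infty(3,4)$ with $0\le\psi_0\le1$ and $\int\psi_0\ge\frac23$, and let $\psi=\psi_0(r/\ell)$. We take $E_0=0$ and $E_1=\eta\psi e_1$, where $\eta\in(0,1)$ is chosen in Step 4.

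For a bounded function $U$, let $\phi_U$ solve $-\Box\phi_U=U\phi_U$ with data $(0,\psi)$. Then $E=\eta\phi_{V-1-m}e_1$. Let $\mathcal W$ be the retarded inverse of $-\Box$. It preserves positivity, and
\[
\|\mathcal Wf(t)\|_{L^\infty}\le\int_0^t(t-s)\|f(s)\|_{L^\infty}\dd s.
\]
We have
\begin{equation}\label{series}
\phi_U=\sum_{k\ge0}(\mathcal WU)^k\phi_0,\qquad0\le\phi_0\le t,
\end{equation}
and every term vanishes for $r-t\ge4\ell$.

Choose $\xi_0\in(1,2)$ with $\chi(\xi_0)=6T^2/K$, and let
\[
\mathcal D=\{0\le t\le T,\ r-t\ge\xi_0\}.
\]
This set contains the backward light cone, down to $t=0$, of each of its points. Since $4\ell\le T$, we have, for $0\le t\le T$,
\begin{equation}\label{Vbounds}
V\ge3\ \text{ on }\mathcal D\cap\{r-t\le4\ell\},\qquad V\le6T^2\ \text{ outside }\mathcal D.
\end{equation}
Hence, for $\phi:=\phi_{V-1}$, all the terms in \eqref{series} are nonnegative on $\mathcal D$. Define the continuous nondecreasing function
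\[
S(t)=1+\sup\{\phi(s,x):(s,x)\in\mathcal D,\ s\le t\}.
\]

\textbf{Step 2.} Linear growth. Regard $\varphi=r\phi$ as a function of $\xi=r-t$ and $v=r+t$. On $\mathcal D$, d'Alembert's formula reads
\[
\varphi(\xi,v)=\frac12\int_\xi^vs\,\psi_0(s/\ell)\dd s+\frac14\iint_{\xi\le\xi'\le v'\le v}(V-1)\varphi\dd\xi'\dd v',
\]
and the integrands are nonnegative. On the rectangle $2\le\xi\le3\ell$, $4\ell\le v\le T$, the first term is at least $1$, and $V-1\ge\frac23V\ge2K/(3\xi v)$. On this rectangle, therefore,
\[
\varphi(\xi,v)\ge1+\frac K6\int_\xi^{3\ell}\!\!\int_{4\ell}^v\varphi(\xi',v')\,\frac{\mathrm{d}v'\dd\xi'}{v'\xi'}.
\]
Iterating this inequality gives
\[
\varphi(2,T)\ge\sum_{k\ge0}\frac{z^k}{(k!)^2}\ge\cosh\sqrt z,\qquad z=\frac K6\log\frac{3\ell}2\,\log\frac T{4\ell}\sim\Lambda^2.
\]
At this point $r\le T$. So, for some $c_0>0$,
\begin{equation}\label{ST}
S(T)\ge e^{2c_0\Lambda}.
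\end{equation}

\textbf{Step 3.} Comparison with the nonlinear solution. Fix $c_1>0$ such that $\|f\|_{L^\infty}\le\|f\|_{H^2}/c_1$. Suppose that $t\le T$, $t<T^*$, and
\begin{equation}\label{boot}
\|m(s)\|_{H^2}\le c_1/K\qquad(0\le s\le t).
\end{equation}
Put $U=V-1-m$. By \eqref{Vbounds}, the ratio $U/(V-1)$ lies in $[1-1/K,1+1/K]$ on $\mathcal D\cap\{r-s\le4\ell\}$. So on $\mathcal D$, for $k\le K$, the $k$-th term of \eqref{series} for $\phi_U$ lies between $\frac14$ and $3$ times the $k$-th term for $\phi$.

Since $|U|,|V-1|\le K$, the terms with $k>K$ in either series add up to at most
\[
\sum_{k>K}T\,\frac{(KT^2)^k}{(2k)!}\le1.
\]
Thus $\frac14(\phi-1)\le\phi_U\le3\phi+1$ on $\mathcal D$, up to time $t$.

Outside $\mathcal D$ we have $|U|\le9T^2$. For $s\le t$, Duhamel's formula then gives
\[
\|\phi_U(s)\|_{L^\infty}\le T+3KT^2S(t)+9T^2\int_0^s(s-s')\|\phi_U(s')\|_{L^\infty}\dd s'.
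\]
Hence $\|\phi_U(t)\|_{L^\infty}\le(T+3KT^2S(t))\cosh(3T^2)$. As $E(t)$ is supported in $r\le2T$, and powers of $K$ are $o(e^{T^2})$, we conclude that
\begin{equation}\label{comp}
\|E(t)\|\le e^{5T^2}\eta S(t),\qquad\sup_{s\le t}\|E(s)\|_{L^\infty}\ge\tfrac14\eta(S(t)-2).
\end{equation}

Under \eqref{boot}, we also have $\|nE\|_{H^j}\lesssim K\|E\|_{H^j}$ for $j=0,1,2$. The energy estimate for $-\Box+1$ gives
\[
\sup_{s\le t}\|E\|_{H^{j+1}}\lesssim\eta\|\psi\|_{H^2}+KT\sup_{s\le t}\|E\|_{H^j}.
\]
We apply this three times, and use the energy estimate for $m$. The result is
\begin{equation}\label{reg}
\begin{aligned}
\sup_{s\le t}\big(\|E\|_{H^3}+\|E\|_{L^\infty}\big)&\le e^{T^2}\Big(\eta+\sup_{s\le t}\|E\|\Big),\\
\|m(t)\|_{H^2}&\lesssim T\sup_{s\le t}\|E\|_{H^3}^2.
\end{aligned}
\end{equation}

\textbf{Step 4.} The choice of $\eta$. Let $t_1$ maximize $S(t)e^{-2\lambda t}$ on $[0,T]$. By \eqref{ST} and \eqref{scales}, $S(t_1)\ge e^{c_0\Lambda}$. Set
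\[
\eta=e^{-\Theta}/S(t_1).
\]
Then $\eta\le e^{-\Theta-c_0\Lambda}$, so $[E_0,E_1]\le e^{-c_0\Lambda}$. Moreover, $\eta S(t)\le e^{-\Theta-2\lambda(t_1-t)}$ for $t\le t_1$.

Assume that $T^*=\infty$. If \eqref{boot} holds up to a time $t\le t_1$, then \eqref{comp} and \eqref{reg} give $\|m(t)\|_{H^2}\le e^{15T^2-2\Theta}<c_1/(2K)$. Since $m(0)=0$, it follows by continuity that \eqref{boot} holds on $[0,t_1]$. Now \eqref{comp} and \eqref{reg} yield
\begin{equation}\label{twosided}
\|E(t)\|\le e^{5T^2-\Theta-2\lambda(t_1-t)}\quad(t\le t_1),\qquad\max_{[0,t_1]}\|E\|\ge e^{-\Theta-2T^2}.
\end{equation}

\textbf{Step 5.} Verification of the criterion. Let $t_0$ maximize $\|E(t)\|e^{-\lambda t}$ on $[0,t_1]$. The second bound in \eqref{twosided} gives
\[
\|E(t_0)\|\ge e^{-\Theta-2T^2-\lambda(t_1-t_0)}.
\]
Comparing with the first bound, we find $\lambda(t_1-t_0)\le7T^2$. Hence $G(t_0)\ge e^{-4\Theta}$, and in particular $t_0>0$.

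By the choice of $t_0$, we have $G(t)\le G(t_0)e^{-2\lambda(t_0-t)}$ on $[0,t_0]$. Consequently
\[
G'(t_0)\ge2\lambda G(t_0),\qquad\int_0^{t_0}G\dd t\le\frac{G(t_0)}{2\lambda}.
\]
Take $B=CK\ge\sup|\partial_tn^0|$. By \eqref{Hdot} and \eqref{scales},
\[
H_{n^0}(t_0)\le\eta^2\|\psi\|^2+\frac B{2\lambda}G(t_0)\le\frac B\lambda G(t_0).
\]
Finally, $|H_0|\lesssim1+\|n_0\|^2+\|n_1\|_{L^{6/5}}^2\lesssim K^2$, whereas
\[
G(t_0)e^{\lambda^3/(8B)}\ge\exp\big(-4K^{3/20}+cK^{1/5}\big).
\]
So \eqref{crit} holds, and Proposition~\ref{P:crit} contradicts $T^*=\infty$.\qed

\section{Proof of Theorem~\ref{thmIII}}\label{S:long}

We use the pairing argument of Glassey \cite{Glassey}. Suppose that the solution scatters in $\cH^4$. Then $E$, $E_t$ and $m$ are bounded in $L^2$. For some $f\in L^2(\R^3;\mathbb C^3)$, we have $\|E(t)-\operatorname{Re}e^{it\jb{\nabla}}f\|\to0$. The quantity $\int E\times E_t\dd x$ is conserved and nonzero, so $f\ne0$.

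\textbf{Step 1.} Asymptotics of the potential. We have
\[
n^0=\frac\beta{2r}\int_{|t-r|}^{t+r}\frac{s\dd s}{1+s^2}.
\]
Thus $0\le n^0\le\beta t$, and, locally uniformly in $|y|<1$,
\[
t\,n^0(t,ty)\to k(y):=\frac\beta{2|y|}\log\frac{1+|y|}{1-|y|}>0.
\]
Let $\mathsf b$ be the Fourier multiplier with symbol $k(\xi/\jb{\xi})$. For $\hat z\in C_c^\infty(\R^3;\mathbb C^3)$, we claim that
\begin{equation}\label{vel}
\big\|t\,n^0(t)e^{it\jb{\nabla}}z-e^{it\jb{\nabla}}\mathsf bz\big\|\to0.
\end{equation}
By nonstationary phase, there is $\theta<1$ such that $|\xi|/\jb{\xi}<\theta$ on the support of $\hat z$, and $e^{it\jb{\nabla}}z$ decays faster than any power of $t$ in $L^2(r\ge\theta t)$. So we may replace $tn^0$ by $\tilde k(x/t)$, where $\tilde k\in C_c^\infty$ equals $k$ on $|y|\le\theta$.

The Fourier transform of $e^{-it\jb{\nabla}}e^{i\omega\cdot x/t}e^{it\jb{\nabla}}z$ is
\[
e^{it(\jb{\xi-\omega/t}-\jb{\xi})}\hat z(\xi-\omega/t),
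\]
which tends to $e^{-i\omega\cdot\xi/\jb{\xi}}\hat z(\xi)$ in $L^2$. Expanding $\tilde k$ as a Fourier integral, and using that $k$ is even, we obtain \eqref{vel}.

\textbf{Step 2.} The pairing. Since $f\ne0$ and $k>0$, we can choose $z$ as above with $\sigma:=\operatorname{Re}\int f\cdot\overline{\mathsf bz}\dd x\ne0$. Put
\[
Z=\operatorname{Re}e^{it\jb{\nabla}}z,\qquad\Psi(t)=\int(E_t\cdot Z-E\cdot Z_t)\dd x.
\]
The function $\Psi$ is bounded, and $\Psi'=-\int(n^0+m)E\cdot Z\dd x$. The contribution of $m$ is at most $\|m\|\,\|E\|\,\|Z\|_{L^\infty}=O(t^{-3/2})$. By \eqref{vel} and the Riemann-Lebesgue lemma, $t\int n^0E\cdot Z\dd x\to\sigma/2$. Hence $t\Psi'(t)\to-\sigma/2\ne0$, which contradicts the boundedness of $\Psi$.\qed

\end{document}
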